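\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem*{subspace}{Subspace Theorem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\sP}{\mathcal{P}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\sm}{\setminus}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Poisson genericity in different bases and with different parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a real number $x$, let $\Lambda_b(x)$ be the set of $\lambda>0$ for which $x$ is $\lambda$-Poisson generic in base $b$. We show that the sets $\Lambda_b(x)$, $b\ge2$, can be arbitrary closed subsets of $(0,\infty)$, chosen independently even for multiplicatively dependent bases, and we determine all the ways in which they can be combined with Borel normality. These prescriptions can be carried out continuously from any countable family of $\bP^0_3$ conditions. It follows that the set of numbers Poisson generic in every base is $\bP^0_3$-complete, and that the set of numbers that are $\lambda$-Poisson generic but not $\lambda'$-Poisson generic is $D_2\text{-}\bP^0_3$-complete whenever $\lambda\ne\lambda'$. This answers two questions of Becher, Jackson, Kwietniak and Mance. Poisson genericity in at least one base is $\bS^0_4$-complete. The effective versions hold as well.
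\end{abstract}

\maketitle

\noindent{\bf Keywords}: Poisson generic numbers; normal numbers; Borel hierarchy; Subspace Theorem.
\medskip

\noindent{\bf MSC Classification}: 03E15; 11K16; 11J87.

\section{Introduction and statement of results}

Rudnick proposed a test of randomness for the digits of a real number that is finer than Borel normality. One takes a number of digits proportional to the number of words of length $k$, and asks that the number of occurrences of a random such word be asymptotically Poisson. Peres and Weiss proved that Lebesgue almost every number passes this test; see \cite[Theorem 1]{ABM}.

A \emph{base} is an integer $b\ge2$. We work with $x\in(0,1)$, whose digit at position $t\geq1$ in base $b$ is $\lfloor b^tx\rfloor \bmod b$. For $\lambda>0$ and a word $w\in\{0,\dots,b-1\}^k$, let $C^\lambda(x,w)$ be the number of positions $t\le\lambda b^k$ at which $w$ starts in this expansion.

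\begin{defn}[Poisson generic number]
The number $x$ is \emph{$\lambda$-Poisson generic in base $b$} if for every $j\ge0$
\[
\lim_{k\to\infty} b^{-k}\,\bigl|\{w\in\{0,\dots,b-1\}^k: C^\lambda(x,w)=j\}\bigr|=e^{-\lambda}\frac{\lambda^j}{j!}.
\]
We write $\sP_b^\lambda$ for the set of these $x$, and $\Lambda_b(x)=\{\lambda>0:x\in\sP_b^\lambda\}$. The members of $\sP_b=\bigcap_{\lambda>0}\sP_b^\lambda$ are \emph{Poisson generic in base $b$}.
\end{defn}

Let $\sN_b$ be the set of numbers that are Borel normal in base $b$, that is, in whose expansion every word $v$ has frequency $b^{-|v|}$. Then $\sP_b^\lambda\subseteq\sN_b$ \cite{BSH}. Each base can be written uniquely as $c^r$ with $c$ not a perfect power, and we call $c$ its \emph{root}. Two bases are multiplicatively dependent when they have the same root. The set $\sN_b$ depends only on the root of $b$ \cite{Maxfield}.

Our notation for the Borel hierarchy is that of \cite{Kechris}, and $D_2\text{-}\bP^0_3$ is the class of differences of two $\bP^0_3$ sets. A set is complete for a class if it belongs to the class and every subset of $\ww$ in the class is its preimage under a continuous map. Lightface symbols denote the effective classes, for which the map must be computable.

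Becher, Jackson, Kwietniak and Mance \cite{BJKM} proved, in both hierarchies, that $\sP_b$ is $\bP^0_3$-complete and that $\sN_b\sm\sP_b$ is $D_2\text{-}\bP^0_3$-complete. They left open the completeness of $\bigcap_b\sP_b$ and of $\sP_b^\lambda\sm\sP_b^{\lambda'}$. Parts (a) and (b) of our first theorem settle both questions.

\begin{thm}\label{complete}
Let $b,b'$ be bases and $\lambda,\lambda'>0$.
\begin{enumerate}
\item[(a)] The set of numbers that are Poisson generic in every base is $\bP^0_3$-complete.
\item[(b)] If $(b,\lambda)\ne(b',\lambda')$, then $\sP_b^\lambda\sm\sP_{b'}^{\lambda'}$ is $D_2\text{-}\bP^0_3$-complete. So is $\sP_b\sm\sP_{b'}$ if $b\neq b'$.
\item[(c)] The set of numbers that are Poisson generic in some base is $\bS^0_4$-complete. So is $\{x:\Lambda_b(x)\ne\emptyset\}$.
\item[(d)] The set $\{x:\Lambda_b(x)\text{ is uncountable}\}$ is $\bS^1_1$-complete, and hence not Borel.
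\end{enumerate}
\end{thm}

Behind this lies a full description of how a number can behave with respect to all these properties at once.

\begin{thm}\label{spectra}
Let $R$ be a set of bases, and let $F_b\subseteq(0,\infty)$ for each base $b$. There is a number $x$ with
\[
\{b:x\in\sN_b\}=R\qquad\text{and}\qquad\Lambda_b(x)=F_b\ \text{ for all } b
\]
if and only if $R$ is closed under multiplicative dependence, each $F_b$ is closed in $(0,\infty)$, and $F_b=\emptyset$ for $b\notin R$.
\end{thm}

Both theorems follow from one simultaneous reduction. A \emph{rational interval} is an open interval with positive rational endpoints.

\begin{thm}\label{bold}
Let $(b_i,I_i,A_i)_i$ be a countable family in which $b_i$ is a base, $I_i$ is a rational interval and $A_i\subseteq\ww$ is $\bP^0_3$. For each root $c$ let $B_c\subseteq\ww$ be $\bP^0_3$. There is a continuous $f\colon\ww\to(0,1)$ such that, for every $z\in\ww$ and every base $b$ with root $c$,
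\begin{enumerate}
\item[(i)] $f(z)\in\sN_b$ if and only if $z\in B_c$;
\item[(ii)] if $z\in B_c$, then $\Lambda_b(f(z))=(0,\infty)\sm\bigcup\{I_i: b_i=b,\ z\notin A_i\}$.
\end{enumerate}
\end{thm}

\begin{thm}\label{light}
If $(b_i,I_i)_i$ is a computable sequence and the sets $A_i$, $B_c$ are uniformly $\Pi^0_3$, then the map $f$ of Theorem~\ref{bold} can be taken computable. Parts \textup{(a)--(c)} of Theorem~\ref{complete} hold in the effective hierarchy, with $\lambda,\lambda'$ computable in \textup{(b)}.
\end{thm}

The four theorems of \cite{BJKM} follow by attending to a single base and attaching the same set $A_i$ to all rational intervals. Another consequence is that Poisson genericity, unlike normality, pays no attention to multiplicative dependence.

\begin{cor}\label{bases}
For every set $B$ of bases there is a number, normal in all bases, that is Poisson generic in every base in $B$ and is not $\lambda$-Poisson generic for any $\lambda$ in any other base. If $B$ is $\Pi^0_3$, there is a computable such number.
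\end{cor}

For instance, neither of $\sP_2$ and $\sP_4$ contains the other.

The model for these results is the theory of normality in different bases. Schmidt \cite{Schmidt} determined the possible sets $R$ in Theorem~\ref{spectra}. Ki and Linton \cite{KL} proved $\bP^0_3$-completeness of normality in one base, and Becher, Heiber and Slaman \cite{BHS} did so for normality in all bases. Becher and Slaman \cite{BS} proved that normality in some base is $\bS^0_4$-complete; part (i) of Theorem~\ref{bold}, taken alone, is essentially their result. On the Poisson side, Becher and Sac Himelfarb \cite{BSH} constructed, for $b\ge3$, a member of $\sP^1_b$, and observed that it is not in $\sP_b^{1/b}$. Hochman and Paviato \cite{HP} studied Poisson behaviour, in a single base, for product measures singular to Lebesgue measure.

As in \cite{BJKM}, we modify a typical number on widely separated windows of digits. Two further tools are needed. Lemma~\ref{indep} shows that a thin set of random digits in base $c$ forces Poisson statistics in a base independent of $c$, whatever the other digits are. It uses the Subspace Theorem in the manner of Corvaja and Zannier \cite{CZ}. Lemma~\ref{bump} produces a window that disturbs the statistics for just one power of $c$, one word length and one interval of parameters. Its elementary move, exchanging the continuations of two occurrences of a word, is familiar from the study of words with the same subword counts \cite{Ukkonen}. The use of a signed perturbation invisible to prescribed counts recalls Shepp's example of a non-Poisson point process with Poisson counts on intervals (see \cite{Goldman}).

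\section{Boldface}

Let $\mu$ be Lebesgue measure. We refer to the word length $k$ as the \emph{level}. For $u\in[0,1]$ put
\[
G_{b,k}(x,\lambda,u)=b^{-k}\sum_{|w|=k}(1-u)^{C^\lambda(x,w)},\qquad
\Delta_{b,k}(x,\lambda)=\max_{0\le u\le1}\bigl|G_{b,k}(x,\lambda,u)-e^{-\lambda u}\bigr|.
\]
By the continuity theorem for generating functions, $x\in\sP_b^\lambda$ if and only if $\Delta_{b,k}(x,\lambda)\to0$. If the words of length $k$ starting at position $t$ in $x$ and in $y$ differ for at most $n$ values $t\le\lambda b^k$, then
\begin{equation}\label{change}
|G_{b,k}(x,\lambda,u)-G_{b,k}(y,\lambda,u)|\le nb^{-k}.
\end{equation}
Also, since the counts have mean at most $\lambda$,
\begin{equation}\label{lip}
|G_{b,k}(x,\lambda,u)-G_{b,k}(x,\lambda',u')|\le|\lambda-\lambda'|+b^{-k}+\lambda|u-u'|.
\end{equation}
Thus $\limsup_k\Delta_{b,k}(x,\lambda)$ is a Lipschitz function of $\lambda$, and its zero set $\Lambda_b(x)$ is closed in $(0,\infty)$. By \eqref{lip}, pointwise convergence of $G_{b,k}$ in $(\lambda,u)$, whether sure or in probability, implies uniform convergence on each $(0,s]\times[0,1]$ in the same sense.

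The following is a variant of the normality criterion of Weiss and of \cite[Theorem 2]{BSH}.

\begin{lem}\label{normal}
If for some $\lambda>0$ we have $\Delta_{b,k}(x,\lambda)\to0$ along an infinite set $\mathcal K$ of levels with bounded gaps, then $x\in\sN_b$.
\end{lem}

\begin{proof}
Fix a word $v$ and $\eps>0$. Let $E_k$ be the set of words of length $k$ in which the frequency of $v$ differs from $b^{-|v|}$ by more than $\eps$. Then $|E_k|=o(b^k)$. For fixed $u\in(0,1]$, the inequality $uC\ge1-(1-u)^C$ gives, along $\mathcal K$,
\[
b^{-k}\sum_{w\notin E_k}C^\lambda(x,w)\ge\frac{1-G_{b,k}(x,\lambda,u)-b^{-k}|E_k|}{u}\longrightarrow\frac{1-e^{-\lambda u}}{u}.
\]
Letting $u\to0$, we see that only $o(b^k)$ positions $t\le\lambda b^k$ start a word of $E_k$. Given $n$, take the least $k\in\mathcal K$ with $\lambda b^k\ge n$, so that $b^k=O(n)$. Averaging over the words of length $k$ that start in $[1,n]$ shows that the frequency of $v$ among the first $n$ digits is within $\eps+o(1)$ of $b^{-|v|}$.
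\end{proof}

For a random number $X$ and independent uniform words $w,w'$ of length $k$, the first two moments of $G_{b,k}(X,\lambda,u)$ are
\begin{equation}\label{moments}
\E(1-u)^{C^\lambda(X,w)}\quad\text{and}\quad\E(1-u)^{C^\lambda(X,w)+C^\lambda(X,w')}.
\end{equation}
We shall prove convergence in probability by computing their limits. Call $(w,w')$ \emph{typical} if the subwords of length $\lfloor k/2\rfloor$, taken at all places in both words, are pairwise distinct. Two given places, overlapping or not, carry the same subword with probability $b^{-\lfloor k/2\rfloor}$. Hence all but a proportion $o(1)$ of the pairs are typical. For large $k$, a typical pair satisfies the hypothesis of the next, standard, lemma.

\begin{lem}\label{iid}
Fix $b,p,q$ and let $k\to\infty$. Let $w_1,\dots,w_p$ be distinct words of length $k$ whose occurrences at different positions can never overlap in more than $2k/3$ places. Let $T_1,\dots,T_q$ be disjoint sets of positions with $|T_j|b^{-k}\to\lambda_j<\infty$. In a sequence of independent uniform digits, the numbers of occurrences of $w_i$ starting in $T_j$ converge jointly, in law and with all moments, to independent Poisson variables with means $\lambda_j$.
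\end{lem}

\begin{proof}
A mixed factorial moment is a sum, over tuples of distinct positions, of the probability that prescribed words start there. The tuples without overlaps give in the limit the required product of powers of the $\lambda_j$. Split any other tuple into maximal chains of overlapping occurrences. A chain of $h$ occurrences can be placed in $O(b^kk^{h-1})$ ways and prescribes at least $k+(h-1)k/3$ digits. Some chain has $h\ge2$, so these tuples contribute $o(1)$. Finally, Poisson laws are determined by their moments.
\end{proof}

\subsection*{Multiplicatively independent bases}

We use Schlickewei's form of Schmidt's theorem; see \cite[Section 2]{Bilu}.

\begin{subspace}
Let $\Sigma$ be a finite set of places of $\mathbb Q$ containing $\infty$, with the usual absolute values, and let $m\ge2$. For each $v\in\Sigma$ let $L_{1,v},\dots,L_{m,v}$ be linearly independent rational linear forms in $m$ variables. For every $\eps>0$, the nonzero $\mathbf x\in\Z^m$ with $\prod_{v\in\Sigma}\prod_i|L_{i,v}(\mathbf x)|_v\le(\max_i|x_i|)^{-\eps}$ lie in finitely many proper subspaces of $\mathbb Q^m$.
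\end{subspace}

Given $\alpha>0$, $\eta,\delta\in(0,1)$ and a large integer $N$, put
\begin{equation}\label{free}
Q=\lfloor\eta N\rfloor,\qquad T=\lfloor\delta Q\rfloor,\qquad S_N=[1,\alpha N]\cup\bigcup_{h\ge1}(hQ-T,hQ].
\end{equation}

\begin{lem}\label{indep}
Let $b,c$ be multiplicatively independent and $\alpha>0$. There is $\eta_0>0$ such that the following holds for all $\eta\le\eta_0$ and all $\delta$. Let $X_N$ be a random number whose base-$c$ digits at the positions in $S_N$ are uniform, and independent of each other and of the remaining digits. If $N,k\to\infty$ with $b^k=O(N)$, then $\sup_{\lambda\le s}\Delta_{b,k}(X_N,\lambda)\to0$ in probability for every $s$.
\end{lem}

\begin{proof}
Let $\rho=\log b/\log c$, and let $v_p$ be the $p$-adic valuation. The terms of
\[
\sum_p(v_p(b)-\rho v_p(c))\log p=0
\]
do not all vanish, so some prime $p\mid c$ has $\rho_p:=v_p(b)/v_p(c)<\rho$. Put $\eta_0=\alpha(1-\rho_p/\rho)/3$.

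\emph{Step 1: Fourier coefficients.} Fix $q$ and $A$. We claim that for all large $N$,
\begin{equation}\label{fourier}
|\E e^{2\pi i\xi X_N}|\le N^{-A}\quad\text{whenever}\quad \xi=\sum_{j=1}^qh_jb^{n_j}\ne0,\quad |h_j|\le N^A,\quad 0\le n_j\le AN,
\end{equation}
with $h_j,n_j$ integers. Suppose that this fails for infinitely many $N$. We pass to subsequences freely. Assume that each $n_j/N$ converges, collect the terms having the same limit, and discard the sums that vanish. After renaming, we have
\[
\xi=x_1+\dots+x_q,\qquad x_j=h_jb^{n_j}\neq0,\qquad \log|h_j|=o(N),
\]
where the limits of the $n_j/N$ are strictly increasing in $j$. In particular $x_j/x_{j+1}\to0$, so
\begin{equation}\label{dom}
\text{no fixed nontrivial linear relation among $x_1,\dots,x_q$ holds infinitely often.}
\end{equation}

The first $\lfloor\alpha N\rfloor$ digits of $X_N$ contribute an independent uniform multiple of $c^{-\lfloor\alpha N\rfloor}$ modulo $1$. So the Fourier coefficient vanishes if $0<|\xi|<c^{\lfloor\alpha N\rfloor}$, and therefore $\lim\rho n_q/N\ge\alpha$. Let $t$ be the largest multiple of $Q$ not exceeding $\rho n_q$. For large $N$,
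\begin{equation}\label{choice}
c^t\le|x_q|,\qquad t-\rho_pn_q\ge(\rho-\rho_p)n_q-\eta N\ge\eta_0N .
\end{equation}
Summing a geometric series over the digits in $(t-T,t]$ bounds the Fourier coefficient by $(2c^T\|\xi/c^t\|)^{-1}$, where $\|\cdot\|$ is the distance to $\Z$. Hence there is a multiple $x_0$ of $c^t$ with $|\xi-x_0|\le c^te^{-\eps N}$, for a fixed $\eps>0$.

Let $\Sigma$ consist of $\infty$ and the primes dividing $bc$. Apply the Subspace Theorem to $(x_0,\dots,x_q)$, whose coordinates are at most $e^{O(N)}$ in size. Use the coordinate forms at all places, except that at $\infty$ the form $x_0$ is replaced by $x_0-x_1-\dots-x_q$. We have $\prod_{v\in\Sigma}|x_j|_v\le|h_j|$ for $j\ge1$, and $\prod_{v\in\Sigma\sm\{\infty\}}|x_0|_v\le c^{-t}$. So the double product is at most $e^{-\eps N+o(N)}$, and a fixed nontrivial linear relation holds along a subsequence. By \eqref{dom} it has the form
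\[
x_0=\alpha_1x_1+\dots+\alpha_qx_q .
\]
By \eqref{choice}, $x_0/x_q\to1$, whence $\alpha_q=1$. Also by \eqref{choice},
\[
|x_0|_p/|x_q|_p\le|h_q|\,p^{-v_p(c)(t-\rho_pn_q)}\le p^{-\eta_0N+o(N)}.
\]
This is absurd if $q=1$. If $q\ge2$, apply the Subspace Theorem to $(x_1,\dots,x_q)$ with the coordinate forms, except that at $p$ the form $x_q$ is replaced by $\sum_j\alpha_jx_j$. The double product is at most $p^{-\eta_0N+o(N)}$, and we contradict \eqref{dom}. This proves \eqref{fourier}.

\emph{Step 2: counts.} Let $U$ be uniform on $(0,1)$. Fix $q$, and take exponents $n_1,\dots,n_q=O(N)$ and arcs $J_1,\dots,J_q$ of $\mathbb R/\Z$. We claim that, uniformly,
\begin{equation}\label{boxes}
\Pb(b^{n_j}X_N\in J_j\text{ for all }j)=\Pb(b^{n_j}U\in J_j\text{ for all }j)+O(N^{-q-1}).
\end{equation}
Let $H=N^{2q+2}$, and let $f_j$ be the Fej\'er mean of order $H$ of $\one_{J_j}$. Then $0\le f_j\le1$, and $|f_j-\one_{J_j}|=O(H^{-1/2})$ at distance more than $H^{-1/2}$ from the endpoints of $J_j$. By \eqref{fourier} and the Erd\H{o}s--Tur\'an inequality, $b^{n_j}X_N$ comes within $H^{-1/2}$ of an endpoint with probability $O(H^{-1/2})$. The same is true of $b^{n_j}U$. So, up to $O(H^{-1/2})$, the two probabilities are the expectations of $\prod_jf_j(b^{n_j}x)$ at $x=X_N$ and $x=U$. Expand this product into at most $(2H+1)^q$ exponentials, with coefficients at most $1$ in modulus. Those of frequency zero contribute equally to both expectations. The others contribute nothing for $U$, and $O(N^{-q-1})$ in total for $X_N$, by \eqref{fourier} with $A$ large. This gives \eqref{boxes}.

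A word starts at position $n+1$ of $x$ exactly when $b^nx$ lies in a certain arc. Summing \eqref{boxes} over $O(N^q)$ tuples of positions, we find that each mixed factorial moment of $(C^\lambda(\cdot,w),C^\lambda(\cdot,w'))$ is the same for $X_N$ as for $U$, up to $o(1)$. By Lemma~\ref{iid}, for typical pairs these counts converge to independent Poisson variables of mean $\lambda$. The moments \eqref{moments} therefore tend to $e^{-\lambda u}$ and $e^{-2\lambda u}$.
\end{proof}

\subsection*{Powers of one base}

Fix a base $b_0=c^r$ with root $c$, and a rational interval $I=(\lambda_1,\lambda_2)$. Let $p_+(\lambda)$ and $p_-(\lambda)$ be the proportions of the left half and of the right half of $I$ that lie below $\lambda$. Put
\[
\theta=\frac{\lambda_2-\lambda_1}2,\qquad \kappa=e^{-\theta c^2}(\theta c^{-2})^4,\qquad \chi(p,u)=p^2u^2e^{\theta pu},
\]
\[
\Psi(\lambda,u)=\frac{2\kappa}{rc^4}\,e^{-\lambda u}\bigl(\chi(p_+(\lambda),u)-\chi(p_-(\lambda),u)\bigr),\qquad
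\psi_{b_0,I}(\lambda)=\max_{0\le u\le1}\Psi(\lambda,u).
\]
Then $0\le\Psi\le1$, the function $\psi_{b_0,I}$ is continuous, and $\psi_{b_0,I}(\lambda)>0$ exactly when $\lambda\in I$.

\begin{lem}\label{bump}
Let $a\in[0,1]$. For each large prime $P$, with $N=b_0^P$, there are a window of positions contained in $(\lambda_1N/2,\,r\lambda_2N]$ and a random word over $\{0,\dots,c-1\}$ filling it, with the following property. Let $Y$ be the number whose base-$c$ digits are given by this word in the window, and are independent and uniform elsewhere. Fix $d\ge1$, $j\in\Z$, $\lambda>0$ and $u\in[0,1]$. As $P\to\infty$ through primes for which $k=(rP+j)/d$ is an integer,
\[
G_{c^d,k}(Y,\lambda,u)\longrightarrow e^{-\lambda u}+a\Psi(\lambda,u)\,\one\{d=r,\ j=0\}\quad\text{in probability.}
\]
\end{lem}

\begin{proof}
Put $L=rP$, so that $N=c^L$, and put $n=L-2$, $\ell=rP^2$ and $M=P^2\lfloor\theta N/P^2\rfloor$. All words in this proof are over $\{0,\dots,c-1\}$. We construct a random union of cyclic words, bias its law, and then cut it up to fill the window.

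\emph{Step 1: configurations.} A \emph{class} is a pair $\gamma=(\pm,\phi)$ consisting of a sign and a \emph{phase} $\phi\in\Z/r\Z$. Let $V$ be a disjoint union of sets $V_\gamma$ of size $M$, one for each class. A \emph{configuration} consists of a letter at each element of $V$ and a permutation $\tau$ of $V$ that maps each $V_{(\pm,\phi)}$ onto $V_{(\pm,\phi+1)}$. A word $W$ is \emph{read from} $i\in V$ if it is spelled by the letters at $i,\tau i,\tau^2i,\dots$. Let $\mathcal O(W)$ be the set of these $i$, and let $C_\gamma(W)=|\mathcal O(W)\cap V_\gamma|$. In Steps 1--3, $\Pb$ and $\E$ refer to a uniformly random configuration.

\smallskip\noindent\textbf{Claim A.} \emph{For a list of words of length $L+j$ as in Lemma~\ref{iid}, the counts $C_\gamma(W)$ converge jointly in law under $\Pb$ to independent Poisson variables of mean $\theta c^{-j}$.}
\smallskip

Write out the cycles of $\tau$ one after another, those of sign $+$ first, each starting at phase $0$, by a rule that depends only on $\tau$. This gives a word of independent uniform letters in which each class occupies a fixed set of $M$ positions. Extend it by further random letters; Lemma~\ref{iid} then applies. The restrictions of $\tau^r$ to the sets $V_{(\pm,0)}$ are uniform permutations, so the expected number of cycles is $O(\log M)=O(L)$. Hence cyclic and linear reading can differ only at an expected number $O(L^2)$ of elements, those near the end of a cycle. A word $W$ of the list has no period less than $|W|/3$. Given $\tau$, it is therefore read from a specified element, in either sense, with probability at most $c^{-|W|/3}$. Claim A follows.

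\emph{Step 2: the bias.} The \emph{label} of $i$ is the word of length $n+1$ read from $i$. The arc $i\to\tau i$ \emph{passes through} the word formed by the last $n$ letters of the label of $i$; these are also the first $n$ letters of the label of $\tau i$. Suppose that we exchange the successors of two elements of one class whose arcs pass through the same word. Consecutive labels still overlap correctly, so all labels are unchanged.

If $|W|\le n+1$, then $\mathcal O(W)$ is determined by the labels. A longer word $W$ is read from $i$ exactly when the labels of $i,\tau i,\dots$ are its consecutive subwords of length $n+1$. The arcs used in this test pass through the \emph{inner} subwords of $W$, by which we mean its subwords of length $n$ other than the first and the last.

A \emph{core} is a word of length $n$ beginning with $01$. If $m$ is a core and $x,y,y',x'$ are letters, then $m$ is the only inner subword of $xy\,m\,y'x'$ that is a core: the preceding one has second letter $0$, and the following one has first letter $1$.

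For a core $m$ and a class $\gamma$, consider the elements $i\in V_\gamma$ whose arcs pass through $m$, and the words $xy\,m\,y'x'$ read from the corresponding elements $\tau^{-1}i$. Suppose that there are exactly four such elements and that, for some $\sigma_0,\sigma_1\in\{0,1\}$, their words are
\begin{equation}\label{four}
x\,y\ m\ (y\oplus\sigma_x)\,x\qquad(x,y\in\{0,1\}),
\end{equation}
where $\oplus$ is addition modulo $2$. Then put $g_{m,\gamma}=(-1)^{\sigma_0+\sigma_1}$. In all other cases put $g_{m,\gamma}=0$.

When $g_{m,\gamma}\ne0$ and $x\in\{0,1\}$, the \emph{switch} $(m,\gamma,x)$ exchanges the successors of the two elements $i$ whose words \eqref{four} have outer letters $x$. It flips $\sigma_x$. Thus it is an involution of $\{g_{m,\gamma}\ne0\}$ that changes the sign of $g_{m,\gamma}$. By the previous remark on cores, it leaves $g_{m',\gamma'}$ unchanged for all $m'\neq m$. Define
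\[
\beta_{(\pm,\phi)}=\pm\frac a{2r}\cos\frac{2\pi\phi}r,\qquad g_m=\sum_\gamma\beta_\gamma g_{m,\gamma},\qquad D=\prod_{m\text{ core}}(1+g_m).
\]
Since $|g_m|\le1$, we have $D\ge0$. Put $g_m=0$ when $m$ is not a core.

\smallskip\noindent\textbf{Claim B.} \emph{Let $\mathcal W$ be a finite list of words in which no word of length $n$ occurs twice, whether within one member or in two. Let $F$ be a function of the sets $\mathcal O(W)$, $W\in\mathcal W$. Then}
\[
\E[FD]=\E\Bigl[F\prod_{m\in\mathcal M}(1+g_m)\Bigr],
\]
\emph{where $\mathcal M$ is the set of inner subwords of those members of $\mathcal W$ that have length $L$.}
\smallskip

Let $m\notin\mathcal M$ be a core. We find $x$ such that the switches $(m,\gamma,x)$ preserve $F$. If $m$ is not an inner subword of any member, either $x$ will do. Otherwise $m$ occurs just once, in a member $W$ of length at least $n+3$, so $W$ has a letter two places to the left or two places to the right of $m$. Choose $x\in\{0,1\}$ different from that letter. Both before and after the switch, the two affected arcs have outer letters $x$ on both sides. No occurrence of $W$ uses them, so $\mathcal O(W)$ is unchanged.

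It follows that $\E[Fg_{m,\gamma}\prod_{m'}(1+g_{m'})]=0$ for every $\gamma$ and every product over a set of cores $m'\neq m$. So the factors $1+g_m$ with $m\notin\mathcal M$ can be removed one at a time. This proves Claim B.

Taking $\mathcal W$ empty gives $\E D=1$. Let $\widetilde\Pb=D\,\Pb$, with expectation $\widetilde\E$.

\emph{Step 3: counts in the biased configuration.} Fix numbers $p_\gamma\in[0,1]$, and put $F(W)=\prod_\gamma(1-up_\gamma)^{C_\gamma(W)}$. Let $W,W'$ be independent uniform words of length $L+j$. We show that, after averaging over these words,
\begin{equation}\label{limit}
\widetilde\E F(W)\to\Gamma,\qquad\widetilde\E F(W)F(W')\to\Gamma^2,
\end{equation}
where
\[
\Gamma=\exp\Bigl(-\theta c^{-j}u\sum_\gamma p_\gamma\Bigr)\Bigl(1+\one\{j=0\}\,\frac{4\kappa}{c^4}\sum_\gamma\beta_\gamma\chi(p_\gamma,u)\Bigr).
\]
We may restrict to typical pairs. For $j\neq0$, \eqref{limit} is immediate from Claims A and B.

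For $j=0$, write $W=y\,m\,y'$, and let $m'$ be the inner subword of $W'$. By Claim B,
\[
\widetilde\E F(W)F(W')=\E\bigl[F(W)(1+g_m)\,F(W')(1+g_{m'})\bigr].
\]
Now $F(W)(1+g_m)$ is a bounded function of the counts of the $c^4$ words obtained by adding two letters on each side of $m$, and likewise for $W'$. Claim A applies to these $2c^4$ words, with mean $\theta c^{-2}$. So the expectation factors in the limit, and different classes become independent.

If $m$ is a core, each of the four patterns \eqref{four} has limiting probability $\kappa$. In such a pattern, $C_\gamma(W)$ is the number of $x\in\{0,1\}$ with $\sigma_x=y\oplus y'$ if $y,y'\in\{0,1\}$, and is $0$ otherwise. Summing over $\sigma_0,\sigma_1$ with signs,
\[
\E\bigl[g_{m,\gamma}(1-up_\gamma)^{C_\gamma(W)}\bigr]\longrightarrow\kappa\,(up_\gamma)^2\,\one\{y,y'\in\{0,1\}\}.
\]
Each other class $\gamma'$ supplies the factor $e^{-\theta up_{\gamma'}}$. The words $W$ for which $m$ is a core and $y,y'\in\{0,1\}$ form a proportion $4c^{-4}$ of all words. This proves \eqref{limit}.

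\emph{Step 4: filling the window.} Choose a configuration according to $\widetilde\Pb$. Cut each cycle, starting at phase $0$, into pieces of $\ell$ consecutive elements and a remainder of fewer than $\ell$ elements. Concatenate the remainders of each sign and cut them into pieces of length $\ell$ too. Each sign now has exactly $M/P^2$ pieces, each starting at phase $0$ and running through the phases in order. The window consists of the $2rM$ positions following $r\lfloor\lambda_1N\rfloor$. Write the pieces of sign $+$ in its left half and those of sign $-$ in its right half, each in uniformly random order.

Let $\mathcal R$ be the set of $i$ such that the word of length $2\ell^2$ read from $i$ contains some word of length $\lfloor L/2\rfloor$ twice. The size of $V\sm\mathcal R$ is a sum of terms $|\mathcal O(W)|$, each covered by Claim B with $\mathcal M=\emptyset$. So $|\mathcal R|$ has the same mean under $\widetilde\Pb$ as under $\Pb$. Under $\Pb$, an element lies on a cycle shorter than $2\ell^2$ with probability $O(\ell^2/M)$, and otherwise the word read from it is uniform. Thus $\widetilde\E|\mathcal R|=O(\ell^4\sqrt N)$. Cycles of length at most $\ell^2$ lie in $\mathcal R$, so there are at most $|\mathcal R|+2rM/\ell^2$ cycles.

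Call an element \emph{bad} if it lies in $\mathcal R$, in a remainder, or among the last $2L$ elements of its piece. The expected number of bad elements is
\[
O\bigl(\ell^5\sqrt N+M/\ell+ML/\ell\bigr)=o(N).
\]
For any other element, the word of length $L+j$ read from it is the word that starts at its position in $Y$.

Let $W,W'$ again be independent uniform words of length $L+j$. With probability $1-o(1)$, neither is read from a bad element, starts in $Y$ at the position of a bad element, or straddles the left end of the window. In that case neither is read from two elements of one piece, since the earlier element would be in $\mathcal R$. The probability that $W$ and $W'$ are read from elements of a common piece is $O(M\ell/N^2)$. So with probability $1-o(1)$, the occurrences of $W$ and $W'$ in $Y$ that meet the window correspond exactly to the elements of $\mathcal O(W)$ and $\mathcal O(W')$, and these elements lie in distinct pieces. Their expected number is bounded.

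\emph{Step 5: counts in $Y$.} A word of length $k$ in base $c^d$ is a word $W$ of length $dk=L+j$ in base $c$. Its count $C^\lambda$ is the number of its occurrences at base-$c$ positions $t\equiv1\pmod d$ with $t\le d\lfloor\lambda c^jN\rfloor$. Call these positions \emph{counted}.

Let $d_0=\gcd(d,r)$, and assume $P>d$. An element of class $\gamma=(\pm,\phi)$ is sent to a uniformly random term $t$ of an arithmetic progression of difference $\ell=rP^2$ spanning its half of the window. Along this progression, $t-1$ cycles through the residues modulo $d$ that are congruent to $\phi$ modulo $d_0$. So the probability that $t$ is counted tends, uniformly over the class, to
\[
p_\gamma=p_\pm\Bigl(\frac{\lambda dc^j}r\Bigr)\,\frac{d_0}d\,\one\{d_0\mid\phi\}.
\]
For boundedly many elements in distinct pieces these events are asymptotically independent. By Step 4, the window therefore contributes $\widetilde\E F(W)+o(1)$ and $\widetilde\E F(W)F(W')+o(1)$ to the two moments \eqref{moments}.

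The number of counted positions outside the window, divided by $c^{L+j}$, tends to $\lambda-\theta c^{-j}\sum_\gamma p_\gamma$. Given a typical pair $(W,W')$, the occurrences that avoid the window are independent of its contents, and Lemma~\ref{iid} applies to them. Together with \eqref{limit}, this shows that $G_{c^d,k}(Y,\lambda,u)$ converges in probability to
\[
e^{-\lambda u}\Bigl(1+\one\{j=0\}\,\frac{4\kappa}{c^4}\sum_\gamma\beta_\gamma\chi(p_\gamma,u)\Bigr).
\]
If $j=0$, then $d\mid rP$, so $d\mid r$ and $d_0=d$. In this case
\[
\sum_\gamma\beta_\gamma\chi(p_\gamma,u)=\frac a{2r}\Bigl(\chi\bigl(p_+(\tfrac{\lambda d}r),u\bigr)-\chi\bigl(p_-(\tfrac{\lambda d}r),u\bigr)\Bigr)\sum_{h=0}^{r/d-1}\cos\frac{2\pi hd}r .
\]
The last sum is $0$ if $d<r$ and $1$ if $d=r$. This gives the stated limit.
\end{proof}

\subsection*{The reduction}

For $s\ge2$, let $H(s,K)$ be the set of irrational $x\in(0,1)$ such that
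\[
\sup_{\lambda\le s}\Delta_{b,k}(x,\lambda)<1/s\qquad\text{for all } b\le s\text{ and }k\ge K.
\]
These sets increase with $K$. By the theorem of Peres and Weiss and \eqref{lip}, their union has measure $1$. An \emph{$s$-state} is a pair $(J,K)$, where $J\subseteq(0,1)$ is a rational interval and $\mu(J\cap H(s,K))>0$. A \emph{task} is either a pair $(b_0,I)$ consisting of a base and a rational interval, or a root $c$.

\begin{lem}\label{step}
Let an $s$-state $(J,K)$, a task and a rational $a\in(0,1]$ be given. There is an $(s+1)$-state $(J',K')$ with $\overline{J'}\subseteq J$, $\mu(J')<1/s$ and $K'>K$ that satisfies the appropriate one of the following conditions.
\begin{enumerate}
\item[(P)] For a task $(b_0,I)$: there is a level $k^*\in(K,K')$ such that, for all $x\in J'$, $b\le s$ and $k\in[K,K')$,
\[
\sup_{\lambda\le s}\bigl|\Delta_{b,k}(x,\lambda)-a\,\psi_{b_0,I}(\lambda)\one\{(b,k)=(b_0,k^*)\}\bigr|<1/s.
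\]
\item[(N)] For a task $c$: for all $x\in J'$, $b\le s$ and $k\in[K,K')$,
\[
\sup_{\lambda\le s}\bigl(\Delta_{b,k}(x,\lambda)-a\lambda\,\one\{b\text{ has root }c\}\bigr)<1/s,
\]
and there is $N\ge s$ such that, for all $x\in J'$, at least three quarters of the base-$c$ digits of $x$ in $(N,(1+a)N]$ are $0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be uniform on $(0,1)$. We obtain $Y$ from $X$ by overwriting a window of base-$c$ digits. In case (P), $c$ is the root of $b_0$, and we use the word of Lemma~\ref{bump}, chosen independently of $X$, with $N=b_0^P$ and $k^*=P$. In case (N) we write zeros in $(N,(1+a)N]$. In either case the window lies in $(\alpha N,\beta N]$, with $\alpha,\beta>0$ independent of $N$.

Choose $\eta$ small enough for Lemma~\ref{indep} to apply to all $b\le s$ that are multiplicatively independent of $c$. Choose $\eps\in(0,1)$ with
\[
(s+1)\eps\log s<\alpha\log2,\qquad 3c\beta\eps<1/(2s).
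\]
Then choose $\delta$ with $\delta(\beta+1)/\eps<1/(4s)$ and $\delta<a/16$. Let $X'$ be obtained from $Y$ by restoring the digits of $X$ at the positions in the set $S_N$ of \eqref{free}. In case (N) we restore at most $\delta(a+2\eta)N\le 3aN/16$ digits of the window, so $X'$ has the required zeros when $N$ is large.

We now let $N\to\infty$ and consider three ranges of levels for each $b\le s$. ``With high probability'' means with probability tending to $1$.

\emph{Low levels: $b^k\le\eps N$.} For $\lambda\le s$ these involve at most $n_0=\lceil(s+1)\eps N\rceil$ digits. Since $|X-X'|\le2^{1-\alpha N}$, the first $n_0$ base-$b$ digits of $X$ and $X'$ differ with probability $O(s^{n_0}2^{-\alpha N})=o(1)$. So with high probability $X$ and $X'$ have the same statistics at all low levels.

\emph{High levels: $b^k\ge N/\eps$.} Given its first $\lceil\beta N\rceil$ base-$c$ digits, $X'$ is uniform on an interval of length $c^{-\lceil\beta N\rceil}$. Put $n_1=\lceil2c\beta N\rceil$. As $b^{n_1}\ge c^{2\beta N}$, all but a proportion $o(1)$ of that interval is a union of $b$-adic intervals of length $b^{-n_1}$. So $X'$ can be coupled with a uniform $U$ in such a way that, with high probability, their base-$b$ digits agree after position $n_1$. By \eqref{change}, their values of $\Delta_{b,k}$ then differ by at most $n_1b^{-k}<1/(2s)$ at every high level. The least high level tends to infinity, and $\mu(H(2s,K''))\to1$ as $K''\to\infty$. Hence with high probability $\sup_{\lambda\le s}\Delta_{b,k}(X',\lambda)<1/s$ at all high levels.

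\emph{Middle levels: $\eps N<b^k<N/\eps$.} There are boundedly many of these, and in case (P) level $k^*$ is one of them for the base $b_0$. If $b$ is independent of $c$, Lemma~\ref{indep} gives the required inequality with high probability.

Otherwise $b=c^d$. The digits of $X'$ and $Y$ differ only on boundedly many blocks, of total length at most $\delta(\beta+1)N$. By \eqref{change}, their values of $\Delta_{b,k}$ differ by at most $1/(4s)+o(1)$, so it suffices to estimate $\Delta_{b,k}(Y,\lambda)$. In case (P), $dk-rP$ is bounded, and Lemma~\ref{bump} gives what we need. In case (N), the words counted at $(\lambda,k)$ are the same in $Y$ as in $X$ unless $d\lambda b^k+dk>N$. If that inequality holds, at most $aN/d+O(k)\le a\lambda b^k+O(k)$ of them change. Thus
\[
\Delta_{b,k}(Y,\lambda)\le\Delta_{b,k}(X,\lambda)+a\lambda+o(1)
\]
uniformly in $\lambda$, and $\sup_{\lambda\le s}\Delta_{b,k}(X,\lambda)\to0$ in probability.

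The event $X\in J\cap H(s,K)$ has a positive probability that does not depend on $N$. On this event, outside a set of probability $o(1)$, we have $X'\in J$ and $X'$ satisfies the requirements of (P) or (N) for \emph{all} $k\ge K$. Fix a large $N$, with $k^*>K$ in case (P). The law of $X'$ is absolutely continuous, so the set $E$ of irrational $x\in J$ satisfying these requirements for all $k\ge K$ has positive measure.

Choose $K'>K$, and $K'>k^*$ in case (P), with $\mu(E\cap H(s+1,K'))>0$. The requirements for $k<K'$ involve only finitely many digits in finitely many bases. So each point of $E$ lies in a rational interval $J'$, with $\overline{J'}\subseteq J$ and $\mu(J')<1/s$, on all of which they hold. There are countably many such intervals, so one of them meets $H(s+1,K')$ in positive measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bold}]
List the tasks $(b_i,I_i)$ and the roots $c$ in one sequence, indexed by $j\ge1$. Let $D_j$ be the set $A_i$ or $B_c$ attached to task $j$. The set of sequences tending to infinity is $\bP^0_3$-complete \cite[Section 23.A]{Kechris}. So there are continuous maps $z\mapsto z_j\in\ww$ such that $z\in D_j$ if and only if $z_j(n)\to\infty$. Let $s\mapsto(j(s),n(s))$, $s\ge2$, be a computable enumeration without repetition of the pairs $j\ge1$, $n\ge0$, and put
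\[
a_s=\frac1{j(s)+z_{j(s)}(n(s))}.
\]
These numbers have two properties.
\begin{enumerate}
\item[(1)] If $z\in D_j$ for all $j$ in a set $\mathcal J$, then $a_s\to0$ along the stages with $j(s)\in\mathcal J$.
\item[(2)] If $z\notin D_j$, then $a_s$ takes one positive value at infinitely many stages with $j(s)=j$.
\end{enumerate}

Fix a $2$-state $(J_2,K_2)$, and fix a choice of output for each input of Lemma~\ref{step}. At stage $s$, apply the lemma to $(J_s,K_s)$, task $j(s)$ and $a_s$, obtaining $(J_{s+1},K_{s+1})$. Let $x=f(z)$ be the unique point of $\bigcap_sJ_s$. Each $J_s$ is a locally constant function of $z$, and the lengths tend to $0$ uniformly, so $f$ is continuous.

Let $b$ have root $c$. Suppose first that $z\notin B_c$. By (2) and (N), there are $a>0$ and arbitrarily large $N$ such that three quarters of the base-$c$ digits of $x$ in $(N,(1+a)N]$ are $0$. So $x\notin\sN_c=\sN_b$.

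Now suppose that $z\in B_c$, and fix $\lambda>0$. Call a level \emph{marked} if it is the level $k^*$ of a stage whose task has the form $(b,I)$. By (1), $a_s\to0$ along the stages with task $c$. So (P) and (N) give $\Delta_{b,k}(x,\lambda)\to0$ along the unmarked levels. No two marked levels are consecutive, and Lemma~\ref{normal} gives $x\in\sN_b$. This proves (i).

At the marked level of a large stage $s$ with task $(b,I_i)$, the value $\Delta_{b,k}(x,\lambda)$ is within $1/s$ of $a_s\psi_{b,I_i}(\lambda)$. Recall that $\psi_{b,I_i}\le1$, and that $\psi_{b,I_i}(\lambda)>0$ exactly when $\lambda\in I_i$. By (1) and (2), these values tend to $0$ if and only if $z\in A_i$ for every $i$ with $b_i=b$ and $\lambda\in I_i$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectra}]
The conditions are necessary because $\sN_b$ depends only on the root of $b$, the set $\Lambda_b(x)$ is closed, and $\sP_b^\lambda\subseteq\sN_b$. Conversely, apply Theorem~\ref{bold} to the triples $(b,I,\emptyset)$ with $I\cap F_b=\emptyset$. Take $B_c=\ww$ for $c\in R$ and $B_c=\emptyset$ otherwise. Any value of $f$ is as required.
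\end{proof}

\begin{proof}[Proof of Theorem~\ref{complete}]
We begin with the upper bounds. All the sets concerned consist of irrational numbers. The irrationals form a $\bP^0_2$ set on which $\Delta_{b,k}(\cdot,\lambda)$ is locally constant. So $\sP_b^\lambda$ is $\bP^0_3$. So is $\sP_b$, which is the intersection of the $\sP_b^\lambda$ over rational $\lambda$. By \eqref{lip} and compactness, $\Lambda_b(x)\neq\emptyset$ if and only if
\[
\exists n\ \forall m\ \exists\lambda\in\mathbb Q\cap[1/n,n]\ \exists K\ \forall k\ge K\quad\Delta_{b,k}(x,\lambda)\le1/m ,
\]
which is a $\bS^0_4$ condition. The set in (d) is analytic by the Mazurkiewicz--Sierpi\'nski theorem \cite[Theorem 29.19]{Kechris}, since $\{(x,\lambda):\lambda\in\Lambda_b(x)\}$ is Borel.

For hardness, take $B_c=\ww$ for all $c$. Given $\bP^0_3$ sets $A_b$, one for each base, apply Theorem~\ref{bold} to all triples $(b,I,A_b)$. Then $f(z)$ is normal in every base, and
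\begin{equation}\label{allornothing}
\Lambda_b(f(z))=(0,\infty)\ \text{ if }z\in A_b,\qquad\Lambda_b(f(z))=\emptyset\ \text{ if }z\notin A_b.
\end{equation}
Taking all the $A_b$ equal proves (a). Prescribing two of them proves (b) when $b\ne b'$. Every $\bS^0_4$ set has the form $\bigcup_bA_b$, which proves the first part of (c).

For (b) with $b=b'$, use two triples $(b,I,A)$ and $(b,I',A')$, where $I\ni\lambda$ and $I'\ni\lambda'$ are disjoint. Then $f$ reduces $A\sm A'$ to $\sP_b^\lambda\sm\sP_b^{\lambda'}$.

For the second part of (c), let $A_n$, $n\ge1$, be $\bP^0_3$ sets. Use the triples $(b,(n-\frac12,n+\frac12),A_n)$, together with $(b,I,\emptyset)$ for every $I$ that contains no integer. Then $\Lambda_b(f(z))=\{n:z\in A_n\}$.

For (d), let $A\subseteq\ww$ be analytic. By Hurewicz's theorem \cite[Theorem 27.5]{Kechris}, there is a continuous map $z\mapsto F(z)$ into the compact subsets of $[1,2]$ such that $z\in A$ if and only if $F(z)$ is uncountable. The triples $(b,I,\{z:F(z)\cap I\ne\emptyset\})$ give $\Lambda_b(f(z))=F(z)$.
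\end{proof}

\section{Lightface refinements}

The Subspace Theorem is ineffective, but we used it only to show that the state in Lemma~\ref{step} exists. To compute that state it is enough to recognize one when we meet it. For this we need a rate of convergence for Lebesgue measure. Stronger bounds of this kind are in \cite{ABM}; the following one is short to prove.

\begin{lem}\label{rate}
There is a computable function $C$ such that, for all $b\le s$ and $k\ge1$,
\[
\mu\Bigl\{x:\sup_{\lambda\le s}\Delta_{b,k}(x,\lambda)\ge1/s\Bigr\}\le C(s)\,k\,2^{-k/2}.
\]
\end{lem}

\begin{proof}
Let $X$ be uniform. For a word $w$ of length $k$ and $t\le\lambda b^k$, let $Z_t$ indicate that $w$ starts at position $t$. Each $Z_t$ is independent of the family of $Z_{t'}$ with $|t-t'|\ge k$. By the Chen--Stein bound \cite[Theorem 1]{AGG}, the total variation distance from $\sum_tZ_t$ to the Poisson law with the same mean is at most
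\[
\sum_{|t-t'|<k}\E Z_t\,\E Z_{t'}+\sum_{0<|t-t'|<k}\E Z_tZ_{t'}.
\]
This is at most $4k\lambda b^{-k/2}$ unless $w$ has a period at most $k/2$, and at most $2b^{k/2}$ words have such a period. Hence $|\E G_{b,k}(X,\lambda,u)-e^{-\lambda u}|\le(4k\lambda+3)b^{-k/2}$.

The function $G_{b,k}$ depends on at most $(\lambda+1)b^k$ digits, and by \eqref{change} each digit affects it by at most $kb^{-k}$. By the Efron--Stein inequality its variance is at most $(\lambda+1)k^2b^{-k}$. So
\[
\E\bigl|G_{b,k}(X,\lambda,u)-e^{-\lambda u}\bigr|\le5(\lambda+1)k\,b^{-k/2}.
\]
Suppose $2^k\ge8s$. By \eqref{lip}, an error of at least $1/s$ somewhere on $(0,s]\times[0,1]$ forces an error of at least $1/(2s)$ at a point of a finite grid computable from $s$. Markov's inequality and a union bound give the estimate for these $k$. The smaller $k$ are absorbed into $C(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{light}]
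Consider any of the suprema in (P), in (N), or in the definition of $H(s,K)$. It depends on finitely many digits of $x$. Given these digits, $G_{b,k}$ is a step function of $\lambda$ with rational jump points and a polynomial in $u$, while $\psi_{b_0,I}$ is computable uniformly in $(b_0,I)$. So the supremum is a computable real, uniformly in the data. It follows that the set of tuples for which (P) or (N) holds throughout $J'$ is computably enumerable.

Being an $s$-state is also computably enumerable. Indeed, by Lemma~\ref{rate}, $\mu(J\cap H(s,K))>0$ if and only if for some $K''>K$ there are finitely many disjoint rational subintervals of $J$ such that
\begin{itemize}
\item the inequalities defining $H(s,K)$ hold on these intervals for $K\le k<K''$, and
\item their total length exceeds $sC(s)\sum_{k\ge K''}k2^{-k/2}$.
\end{itemize}

We can therefore search for a state satisfying the conclusion of Lemma~\ref{step} and output the first one that is confirmed. The lemma guarantees that the search ends. When the sets $D_j$ are uniformly $\Pi^0_3$, the maps $z\mapsto z_j$ can be taken uniformly computable. The intervals $J_s$ are then computable from $z$ and $s$, and so $f$ is computable.

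In the proof of Theorem~\ref{complete}(a)--(c), the upper bounds are given by arithmetical formulas of the stated complexity. The families of triples used there are effective whenever the sets being reduced are. This gives the effective completeness statements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{bases}]
In \eqref{allornothing}, take $A_b=\ww$ for $b\in B$ and $A_b=\emptyset$ otherwise, and evaluate $f$ at the zero sequence. If $B$ is $\Pi^0_3$, these sets are uniformly $\Pi^0_3$, and Theorem~\ref{light} applies.
\end{proof}

\end{document}
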